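\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)}, itemsep=0em}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\K}{K^{\psi}_g(\Omega)}
\newcommand{\Ks}{K^{*,\psi}_g(\Omega)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of global higher integrability for convex obstacle problems with $(p,q)$-growth}
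\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Koch's global $W^{1,q}(\Omega,\R^N)$-regularity theorem for relaxed minimisers of convex obstacle problems with $(p,q)$-growth on Lipschitz domains. The minimiser is compared with one explicit competitor, built from a shifted average, and the resulting bound on the tails of its gradient is integrated. A single argument gives the range $q<\frac{(n+\alpha)p}{n}$ for integrands that are $\alpha$-H\"older in $x$ and the range $q<\frac{np}{n-1}$ for autonomous integrands. It uses no penalisation, no Euler--Lagrange equation and no fractional differentiability of the minimiser. It also removes the assumptions $q<p+1$ and $F\in C^2$, and weakens the assumption on the obstacle.
\end{abstract}

\section{Introduction and results}
This paper concerns the vectorial obstacle problem
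\begin{equation}\label{P}
\min_{u\in \K}\F(u),\qquad \F(u)=\int_\Omega F(x,\D u)\dd x, \tag{P}
\end{equation}
on a bounded Lipschitz domain $\Omega\subset\R^n$, with $n\geq 2$, $N\geq 1$ and
\[
\K=\{u\in W^{1,p}_g(\Omega,\R^N)\colon u\geq\psi\text{ a.e. in }\Omega\}.
\]
Inequalities, maxima and positive parts of vectors are taken componentwise. The traces of the boundary datum $g$ and of the obstacle $\psi$ are always assumed to satisfy $g\geq\psi$ on $\p\Omega$.

The integrand $F\colon\Omega\times\R^{N\times n}\to\R$ is measurable in $x$. Given $2\leq p\leq q<\infty$, $\mu\geq0$, $\lambda,\Lambda>0$ and $\alpha\in(0,1]$, we consider the following conditions, for almost every $x,y\in\Omega$ and all $z$:
\begin{gather}
z\mapsto F(x,z)-\lambda(\mu^2+|z|^2)^{\frac p2}\text{ is convex},\tag{H1}\label{H1}\\
F(x,z)\leq\Lambda(1+|z|^q),\tag{H2}\label{H2}\\
|F(x,z)-F(y,z)|\leq\Lambda|x-y|^\alpha(1+|z|^2)^{\frac q2}.\tag{H3}\label{H3}
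\end{gather}
Our notion of solution is that of \cite{KochObstacle}.

\begin{definition}
Let $\Ks=\{u\in W^{1,q}_g(\Omega,\R^N)\colon u\geq\psi\text{ a.e. in }\Omega\}$. A \textbf{relaxed minimiser} of \eqref{P} is a minimiser in $\K$ of the functional
\[
\overline\F(u)=\inf\Big\{\liminf_{j\to\infty}\F(u_j)\colon u_j\in\Ks,\ u_j\rightharpoonup u\text{ weakly in }W^{1,p}(\Omega)\Big\}.
\]
\end{definition}

The regularity theory for $p<q$ goes back to Marcellini \cite{Marcellini1989,Marcellini1991}. Consider first problems without an obstacle. For autonomous integrands satisfying \eqref{H1} and \eqref{H2}, Carozza, Kristensen and Passarelli di Napoli \cite{CKP} proved $W^{1,q}_{\mathrm{loc}}$-regularity when $q<\frac{np}{n-1}$. For integrands that are H\"older continuous in $x$, Esposito, Leonetti and Mingione \cite{ELM} identified the sharp condition $q<\frac{(n+\alpha)p}{n}$. Koch \cite{Koch} obtained the corresponding global result, and Irving and Koch \cite{IrvingKoch} extended it to Neumann conditions.

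For obstacle problems, local results are due to De Filippis \cite{DeFilippis}, among others. The global result is the main theorem of Koch \cite[Theorem 1]{KochObstacle}. It states that the relaxed minimiser lies in $W^{1,q}(\Omega)$ if $F$ is $C^2$ in $z$ and satisfies \eqref{H1} and \eqref{H2}, $\psi\in W^{2,\infty}(\Omega)$, and one of the following holds:
\begin{itemize}[itemsep=0em]
\item $F\equiv F(z)$, $g\in W^{2,q}(\Omega)$ and $q<\min(\frac{np}{n-1},p+1)$;
\item $F$ satisfies \eqref{H3}, $g\in W^{1+\alpha,q}(\Omega)$, $p>2$ and $q<\frac{(n+\alpha)p}{n}$.
\end{itemize}
We give a new proof of this theorem, in a slightly stronger form.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a bounded Lipschitz domain, $2\leq p\leq q$, $\alpha\in(0,1]$ and $g,\psi\in W^{1+\alpha,q}(\Omega)$. Let $F$ satisfy \eqref{H1} and \eqref{H2}, and suppose that either
\begin{enumerate}
\item $F\equiv F(z)$ and $q<\frac{np}{n-\alpha}$, or
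\item $F$ satisfies \eqref{H3} and $q<\frac{(n+\alpha)p}{n}$.
\end{enumerate}
Then \eqref{P} has exactly one relaxed minimiser $u$, and $u\in W^{1,q}(\Omega)$.
\end{theorem}

Since $W^{2,\infty}(\Omega)\subset W^{1+\alpha,q}(\Omega)$, case (i) with $\alpha=1$ contains the first part of Koch's theorem, and case (ii) contains the second.

The proof in \cite{KochObstacle} replaces the constraint by an $L^1$-penalty, whose weight must exceed $\|\operatorname{div}\p_zF(x,\D\psi)\|_{L^\infty}$, and then smooths the penalty. It obtains Besov estimates from the Euler--Lagrange equation by localised difference quotients, and concludes by embedding and interpolation. The autonomous range requires, in addition, the optimised cut-off functions of \cite{BellaSchaffner,Schaffner} and a Fubini-type theorem for Besov spaces on spheres.

We use none of these steps. Let $u$ minimise $\F$ in $\Ks$, and let $Tf(x)$ be the mean of $f$ over a ball of radius $t$ near $x$, shifted so that it misses $\Omega$ when $x$ is close to $\p\Omega$. Away from a boundary layer of width $t$, our competitor is
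\[
w=(1-s)\big(\psi+T(u-\psi)\big)+s\max(g,\psi).
\]
It lies above the obstacle because averaging preserves positivity. For a suitable relation between $s$ and $t$, convexity gives $\F(w)\leq\F(u)+Cs$, so that $\D w$ is close to $\D u$ in $L^p$. But $\D w$ is, up to a small error, an average of $\D u$, and averages are bounded. This controls the tails of $|\D u|$, and one integration finishes the proof. The weight $s$ is responsible for the better autonomous range: it reduces the cost of the error terms from $t\|\D u\|_{L^q}^q$ to $t\|\D u\|_{L^q}$.

The ingredients have the following sources. Comparing a minimiser with its outward translates by means of uniform convexity is the idea of Savar\'e \cite{Savare}. The operator $T$ is a version of the mollifier of Ern and Guermond \cite{ErnGuermond}, which is based on the transversal vector fields of \cite{HMT}. Mollifying $u-\psi$ rather than $u$ is used for density statements in \cite{KochObstacle}. Contracting towards the boundary datum is a familiar device for approximation in energy; Koch, Ruf and Sch\"affner \cite{KRS} combine it with shifting and mollification to exclude Lavrentiev gaps. Here it takes the place of the duality bound $\p_zF(\D u)\in L^{q/(q-1)}$ of \cite{CKP}. The final integration is the usual argument of real interpolation between $L^p$ and $L^\infty$. Our contribution is the observation that such an approximation, once quantified, proves the regularity theorem by itself.

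Theorem \ref{thm:main} concerns relaxed minimisers only. The passage to pointwise minimisers under further assumptions, which is the subject of \cite[Proposition 1]{KochObstacle}, is not revisited here.

Section \ref{sec:prelim} contains elementary facts about the integrand, the data and the domain. The apriori estimate is proved in Section \ref{sec:estimate}, and Theorem \ref{thm:main} is deduced from it in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notation}
The assumptions of Theorem \ref{thm:main} are in force from now on. In case (i), condition \eqref{H3} holds trivially. We write $f_h(x)=f(x+h)$, $\|f\|_q=\|f\|_{L^q(\R^n)}$ and
\[
S_t=\{x\in\R^n\colon \dist(x,\p\Omega)<t\}.
\]
The constants $C$, and those implicit in $\lesssim$, depend only on $n,N,p,q,\alpha,\mu,\lambda,\Lambda,\Omega,g$ and $\psi$.

\subsection{The integrand and the data}
The convex function $H(x,\cdot)$ in \eqref{H1} is at most $2\Lambda$ on the closed unit ball, and $H(\cdot,0)$ is essentially bounded by \eqref{H3}. Since
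\[
H(x,z)\geq(1+|z|)H(x,0)-|z|H(x,-z/|z|)\qquad\text{for }z\neq0,
\]
it is bounded below by a multiple of $-(1+|z|)$. After adding a constant to $F$ and enlarging $\Lambda$, we may therefore assume that
\begin{equation}\label{H4}
F(x,z)\geq\tfrac\lambda2|z|^p.\tag{H4}
\end{equation}

\begin{lemma}\label{lem:convex}
If $u$ minimises $\F$ in $\Ks$, then for every $w\in\Ks$,
\[
2^{1-p}\lambda\,\|\D u-\D w\|_{L^p(\Omega)}^p\leq\F(w)-\F(u).
\]
\end{lemma}
\begin{proof}
As $p\geq2$, Clarkson's inequality $|\frac{a+b}2|^p+|\frac{a-b}2|^p\leq\frac12(|a|^p+|b|^p)$ holds for the Euclidean vectors $a=(\mu,\D u)$ and $b=(\mu,\D w)$. Together with \eqref{H1} it gives
\[
\F\big(\tfrac{u+w}2\big)+2^{-p}\lambda\,\|\D u-\D w\|_{L^p(\Omega)}^p\leq\tfrac12\F(u)+\tfrac12\F(w),
\]
and the first term is at least $\F(u)$.
\end{proof}

On a bounded Lipschitz domain, every function in $W^{1+\alpha,q}(\Omega)$ has an extension in $W^{1+\alpha,q}(\R^n)$ \cite[Theorem 1.4.3.1]{Grisvard}. We fix such extensions of $g$ and $\psi$. They satisfy
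\begin{equation}\label{eq:data}
\|\D g_h-\D g\|_q+\|\D\psi_h-\D\psi\|_q\lesssim|h|^\alpha\qquad\text{for all }h\in\R^n.
\end{equation}
This is the usual translation estimate for $f\in W^{\alpha,q}(\R^n)$. For $\alpha<1$ it follows by averaging $\|f_h-f\|_q^q\lesssim\|f_{h-y}-f\|_q^q+\|f_y-f\|_q^q$ over $|y|<|h|$.

Fix a ball $B\supset\Omega\cup S_1$ and set
\[
\gamma=(g-\psi)_+,\qquad G=\psi+\gamma=\max(g,\psi),\qquad k=\mathbf 1_B+|\D g|^q+|\D\psi|^q.
\]
Then $\gamma,G\in W^{1,q}(\R^n)$ and $|\D\gamma|^q+|\D G|^q\lesssim k$. Moreover $G\in\Ks$, because $g\geq\psi$ on $\p\Omega$. Finally $k\in L^1(\R^n)$, and \eqref{eq:data} and H\"older's inequality give
\begin{equation}\label{eq:k}
\|k_h-k\|_{L^1(\R^n)}\lesssim|h|^\alpha.
\end{equation}

\subsection{Some properties of Lipschitz domains}
Near each boundary point, $\Omega$ coincides in suitable orthonormal coordinates with $\{x_n<\varphi(x')\}$, where $\varphi\colon\R^{n-1}\to\R$ is Lipschitz. We need two consequences of this.

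\begin{lemma}\label{lem:layer}
For every $t>0$ we have $\int_{S_t}k\dd x\lesssim t^\alpha$.
\end{lemma}
\begin{proof}
Finitely many graphs of functions $\varphi$ as above cover $\p\Omega$. The $t$-neighbourhood of such a graph lies in $\{|x_n-\varphi(x')|<r\}$, where $r=(1+\Lip\varphi)t$. By \eqref{eq:k},
\[
\int_{\{|x_n-\varphi(x')|<r\}}k\dd x=\int_{\{x_n<\varphi(x')-r\}}\big(k(x+2re_n)-k(x)\big)\dd x\lesssim t^\alpha.\qedhere
\]
\end{proof}

\begin{lemma}[cf.\ \cite{ErnGuermond,HMT}]\label{lem:field}
There are $X\in C_c^\infty(\R^n,\R^n)$ and $t_0>0$ such that
\[
B_t(x+tX(x))\cap\Omega=\emptyset\qquad\text{whenever }0<t\leq t_0\text{ and }x\in S_t.
\]
\end{lemma}
\begin{proof}
Cover $\p\Omega$ by finitely many balls $U_i$ such that each concentric ball $3U_i$ lies in a chart as above, and let $\xi_i=(2+2\Lip\varphi)e_n$ in that chart. For all sufficiently small $\tau\geq0$,
\begin{equation}\label{eq:cone}
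z\in2U_i\setminus\Omega,\quad|y|\leq2\quad\Longrightarrow\quad z+\tau(\xi_i+y)\notin\Omega.
\end{equation}
Choose $0\leq\phi_i\in C_c^\infty(U_i)$ with $\sum_i\phi_i=1$ near $\p\Omega$, and put $X=\sum_i\phi_i\xi_i$. If $t$ is small and $x\in S_t$, then every point of $B_t(x+tX(x))$ has the form
\[
z+tX(x)+ty=z+\sum_it\phi_i(x)(\xi_i+y),\qquad z\in\p\Omega,\quad|z-x|<t,\quad|y|\leq2.
\]
Starting from $z\notin\Omega$, add the summands one at a time. All the points so obtained are within $Ct$ of $x$, so they lie in $2U_i$ for every $i$ with $\phi_i(x)\neq0$. By \eqref{eq:cone}, none of them belongs to $\Omega$.
\end{proof}

Put $R=1+\|X\|_{L^\infty}$, and decrease $t_0$ so that $Rt_0\leq1$ and $t_0\|\D X\|_{L^\infty}\leq\frac12$. For $0<t\leq t_0$ define
\[
Tf(x)=\fint_{B_t(x+tX(x))}f(y)\dd y.
\]
The ball in this formula is contained in $B_{Rt}(x)$.

\begin{lemma}\label{lem:T}
For $0<t\leq t_0$, the following hold:
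\begin{enumerate}
\item $\int_{\R^n}Tf\dd x\leq(1+Ct)\int_{\R^n}f\dd x$ if $f\geq0$;
\item $|Tf|^q\leq T(|f|^q)$, and hence $\|Tf\|_q\lesssim\|f\|_q$ and $|Tf|\leq|B_t|^{-1/q}\|f\|_q$;
\item $\D(Tf)=T(\D f)(\mathrm{Id}+t\D X)$ if $f\in W^{1,q}(\R^n)$;
\item $\|Tf-f\|_{L^q(E)}\lesssim\sup_{|h|\leq Rt}\|f_h-f\|_{L^q(E)}$ for every measurable $E\subset\R^n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $Tf$ is the convolution of $f$ with $|B_t|^{-1}\mathbf 1_{B_t(0)}$, composed with the diffeomorphism $x\mapsto x+tX(x)$ of $\R^n$, whose Jacobian is at least $(1+Ct)^{-1}$. This gives (i) and (iii). Item (ii) is Jensen's inequality. Item (iv) follows from $|Tf-f|\leq R^n\fint_{B_{Rt}(0)}|f_h-f|\dd h$ and Minkowski's inequality.
\end{proof}

\section{An apriori estimate}\label{sec:estimate}
We treat the autonomous and the non-autonomous case together.

\begin{proposition}\label{prop:apriori}
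Suppose that \eqref{H4} and the assumptions of Theorem \ref{thm:main} hold. If $u$ minimises $\F$ in $\Ks$, then $\|\D u\|_{L^q(\Omega)}\lesssim1$.
\end{proposition}

Fix such a minimiser $u$. Comparison with $G$ gives
\begin{equation}\label{eq:energy}
\tfrac\lambda2\|\D u\|_{L^p(\Omega)}^p\leq\F(u)\leq\F(G)\lesssim1.
\end{equation}
Extend $u$ by $G$ outside $\Omega$. Since $u-G\in W^{1,q}_0(\Omega)$, the extension lies in $W^{1,q}(\R^n)$. The function $v=u-\psi$ is non-negative on $\R^n$ and equals $\gamma$ outside $\Omega$. Set
\[
M=1+\|\D u\|_q<\infty,\qquad m=\begin{cases}1&\text{in case (i)},\\ q&\text{in case (ii)}.\end{cases}
\]
The proposition will follow from a bound on the tails of $|\D u|$.

\begin{lemma}\label{lem:tail}
Let $0<s\leq t_0$ and define $t>0$ by $t^\alpha M^m=s$. Then
\[
\int_\Omega\big(|\D u|-|B_t|^{-1/q}M\big)_+^p\dd x\lesssim s.
\]
\end{lemma}
\begin{proof}
Note that $t\leq t^\alpha\leq s\leq t_0\leq1$ and $tM\leq s$. In $\Omega$ define
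\[
w=\psi+\theta\,Tv+(1-\theta)\gamma,\qquad\theta=(1-s)\min\Big(1,\frac{\dist(\cdot,\p\Omega)}{t}\Big).
\]
Since $Tv\geq0$ and $\gamma\geq0$, we have $w\geq\psi$. Since $\theta$ is Lipschitz and vanishes on $\p\Omega$, we have $w-G=\theta(Tv-\gamma)\in W^{1,q}_0(\Omega)$. Thus $w\in\Ks$.

\smallskip\noindent\emph{Step 1: the boundary layer.} In $\Omega\cap S_t$, Lemma \ref{lem:field} gives $Tv=T\gamma$. There $w=G+\theta(T\gamma-\gamma)$ depends only on the data. As $|\D\theta|\leq1/t$, Lemma \ref{lem:T}(ii) and (iii) give
\[
1+|\D w|^q\lesssim k+Tk+t^{-q}|T\gamma-\gamma|^q\qquad\text{in }\Omega\cap S_t.
\]
On $S_t$ we have $Tk=T(k\mathbf 1_{S_{2Rt}})$. Moreover $\|\gamma_h-\gamma\|_{L^q(S_t)}\leq Rt\|\D\gamma\|_{L^q(S_{2Rt})}$ for $|h|\leq Rt$. Lemma \ref{lem:T}(i) and (iv), followed by Lemma \ref{lem:layer}, therefore yield
\begin{equation}\label{eq:layer}
\int_{\Omega\cap S_t}(1+|\D w|^q)\dd x\lesssim\int_{S_{2Rt}}k\dd x\lesssim t^\alpha\leq s.
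\end{equation}

\noindent\emph{Step 2: the rest of the domain.} In $\Omega\setminus S_t$ we have $\theta=1-s$, so Lemma \ref{lem:T}(iii) gives
\begin{equation}\label{eq:split}
\D w=(1-s)\,T(\D u)+sb,\qquad b=\D G+\frac{1-s}{s}\Big(\D\psi-T(\D\psi)+t\,T(\D v)\D X\Big).
\end{equation}
By \eqref{eq:data} and Lemma \ref{lem:T}(ii) and (iv),
\begin{equation}\label{eq:b}
\|b\|_q\lesssim1+\frac{t^\alpha+tM}{s}\lesssim1.
\end{equation}
Using convexity twice, together with $F\geq0$ and \eqref{H2}, we find for almost every $x\in\Omega\setminus S_t$ that
\begin{equation}\label{eq:jensen}
\begin{aligned}
F(x,\D w)&\leq(1-s)F(x,T(\D u))+sF(x,b)\\
&\leq\fint_{B_t(x+tX(x))}F(x,\D u(y))\dd y+s\Lambda(1+|b|^q).
\end{aligned}
\end{equation}
The points $y$ in this average satisfy $|x-y|<Rt$. For $y\in\Omega$ we replace $F(x,\cdot)$ by $F(y,\cdot)$, which costs nothing in case (i) and is controlled by \eqref{H3} in case (ii). For $y\notin\Omega$ we have $y\in S_{Rt}$ and, almost everywhere, $\D u(y)=\D G(y)$, so \eqref{H2} gives $F(x,\D u(y))\lesssim k(y)$. Hence the average in \eqref{eq:jensen} is at most $Tf(x)$, where
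\[
f=\mathbf 1_\Omega F(\cdot,\D u)+C\,\mathbf 1_{S_{Rt}}k+
\begin{cases}0&\text{in case (i)},\\ Ct^\alpha\,\mathbf 1_\Omega(1+|\D u|^q)&\text{in case (ii)}.\end{cases}
\]
By Lemma \ref{lem:layer} and the choice of $m$, we have $\int_{\R^n}f\dd x\leq\F(u)+Cs$. We integrate \eqref{eq:jensen} and use Lemma \ref{lem:T}(i), \eqref{eq:b} and \eqref{eq:energy} to obtain
\begin{equation}\label{eq:bulk}
\int_{\Omega\setminus S_t}F(x,\D w)\dd x\leq(1+Ct)\big(\F(u)+Cs\big)+Cs\leq\F(u)+Cs.
\end{equation}

\noindent\emph{Step 3: conclusion.} By \eqref{H2}, \eqref{eq:layer} and \eqref{eq:bulk}, we have $\F(w)\leq\F(u)+Cs$. Lemma \ref{lem:convex} now gives $\|\D u-\D w\|_{L^p(\Omega)}^p\lesssim s$.

Let $\rho=|\D w|$ in $\Omega\cap S_t$ and $\rho=s|b|$ in $\Omega\setminus S_t$. Then $\|\rho\|_{L^p(\Omega)}^p\lesssim s$ by \eqref{eq:layer} and \eqref{eq:b}. Since $|T(\D u)|\leq|B_t|^{-1/q}M$ by Lemma \ref{lem:T}(ii), the identity \eqref{eq:split} shows that
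\[
|\D u|-|B_t|^{-1/q}M\leq|\D u-\D w|+\rho\qquad\text{a.e. in }\Omega.
\]
The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
If $q=p$, then \eqref{eq:energy} is the claim. Let $q>p$ and put $\beta=\alpha q/n$. In both cases,
\begin{equation}\label{eq:exponents}
q-p<\beta\qquad\text{and}\qquad\frac{m(q-p)}{\beta}<p.
\end{equation}
Indeed, in case (i) the first inequality says that $q<\frac{np}{n-\alpha}$, and it implies the second. In case (ii) the second says that $q<\frac{(n+\alpha)p}{n}$, and it implies the first.

The level in Lemma \ref{lem:tail} is $|B_t|^{-1/q}M=L\,(t_0/s)^{1/\beta}$, where
\[
L=|B_1|^{-1/q}\,t_0^{-1/\beta}\,M^{1+m/\beta}.
\]
As $s$ runs through $(0,t_0]$, this level runs through $[L,\infty)$. Using Lemma \ref{lem:tail} for $\ell\geq L$ and \eqref{eq:energy} for $\ell<L$, we get
\[
\int_\Omega(|\D u|-\ell)_+^p\dd x\lesssim\min\big(1,(L/\ell)^\beta\big)\qquad\text{for all }\ell>0.
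\]
Multiply by $\ell^{q-p-1}$ and integrate in $\ell$. By scaling, $\int_0^\infty\ell^{q-p-1}(a-\ell)_+^p\dd\ell=c(p,q)\,a^q$ for $a\geq0$, with $c(p,q)>0$. The integral of the right-hand side converges because $0<q-p<\beta$. Hence
\[
M^q\lesssim1+\int_\Omega|\D u|^q\dd x\lesssim1+L^{q-p}\lesssim M^{q-p+m(q-p)/\beta}.
\]
By \eqref{eq:exponents}, the last exponent is smaller than $q$. As $M$ is finite, we conclude that $M\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
It remains to apply Proposition \ref{prop:apriori} to the standard regularisation of $F$, as in \cite{KochObstacle}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $\e\in(0,1]$, the integrand $F(x,z)+\e|z|^q$ satisfies \eqref{H1}--\eqref{H4} with $\Lambda+1$ in place of $\Lambda$, and it is autonomous if $F$ is. The set $\Ks$ is non-empty, closed and convex in $W^{1,q}(\Omega)$, so by the direct method the corresponding functional has a minimiser $u_\e$ in $\Ks$.

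By Proposition \ref{prop:apriori} and Poincar\'e's inequality, $(u_\e)$ is bounded in $W^{1,q}(\Omega)$. Along a sequence $\e\to0$ it converges weakly to some $u\in\Ks$. For every $w\in\Ks$, weak lower semicontinuity gives
\[
\F(u)\leq\liminf_{\e\to0}\F(u_\e)\leq\lim_{\e\to0}\Big(\F(w)+\e\|\D w\|_{L^q(\Omega)}^q\Big)=\F(w).
\]
Thus $u$ minimises $\F$ in $\Ks$.

Now let $\tilde u\in\K$. Apply Lemma \ref{lem:convex} along any sequence in $\Ks$ that converges weakly to $\tilde u$ in $W^{1,p}(\Omega)$. By weak lower semicontinuity of the norm,
\[
\overline\F(\tilde u)\geq\F(u)+2^{1-p}\lambda\,\|\D u-\D\tilde u\|_{L^p(\Omega)}^p.
\]
The constant sequence shows that $\overline\F(u)\leq\F(u)$. Therefore $u$ is the only relaxed minimiser of \eqref{P}, and by construction it belongs to $W^{1,q}(\Omega)$.
\end{proof}

\begin{remark}
The proof applies unchanged to the constraint $u-\psi\in\mathcal C$, where $\mathcal C\subset\R^N$ is closed and convex, contains $0$, and contains the values of the trace of $g-\psi$. One takes for $\gamma$ the nearest-point projection of $g-\psi$ onto $\mathcal C$, and $G=\psi+\gamma$. The choice $\mathcal C=\R^N$, $\psi=0$ gives the unconstrained problem.
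\end{remark}

\begin{thebibliography}{99}
\bibitem{BellaSchaffner} P.~Bella and M.~Sch\"affner. On the regularity of minimizers for scalar integral functionals with $(p,q)$-growth. \emph{Anal. PDE} 13 (2020), 2241--2257.

\bibitem{CKP} M.~Carozza, J.~Kristensen and A.~Passarelli di Napoli. Regularity of minimizers of autonomous convex variational integrals. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 13 (2014), 1065--1089.

\bibitem{DeFilippis} C.~De Filippis. Regularity results for a class of non-autonomous obstacle problems with $(p,q)$-growth. arXiv:1907.03392.

\bibitem{ErnGuermond} A.~Ern and J.-L.~Guermond. Mollification in strongly Lipschitz domains with application to continuous and discrete de Rham complexes. \emph{Comput. Methods Appl. Math.} 16 (2016), 51--75.

\bibitem{ELM} L.~Esposito, F.~Leonetti and G.~Mingione. Sharp regularity for functionals with $(p,q)$ growth. \emph{J. Differential Equations} 204 (2004), 5--55.

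\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, Boston, 1985.

\bibitem{HMT} S.~Hofmann, M.~Mitrea and M.~Taylor. Geometric and transformational properties of Lipschitz domains, Semmes--Kenig--Toro domains, and other classes of finite perimeter domains. \emph{J. Geom. Anal.} 17 (2007), 593--647.

\bibitem{IrvingKoch} C.~Irving and L.~Koch. Boundary regularity results for minimisers of convex functionals with $(p,q)$-growth. arXiv:2212.14723.

\bibitem{Koch} L.~Koch. Global higher integrability for minimisers of convex functionals with $(p,q)$-growth. arXiv:2010.15766.

\bibitem{KochObstacle} L.~Koch. Global higher integrability for minimisers of convex obstacle problems with $(p,q)$-growth. arXiv:2109.09485.

\bibitem{KRS} L.~Koch, M.~Ruf and M.~Sch\"affner. On the Lavrentiev gap for convex, vectorial integral functionals. arXiv:2305.19934.

\bibitem{Marcellini1989} P.~Marcellini. Regularity of minimizers of integrals of the calculus of variations with nonstandard growth conditions. \emph{Arch. Rational Mech. Anal.} 105 (1989), 267--284.

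\bibitem{Marcellini1991} P.~Marcellini. Regularity and existence of solutions of elliptic equations with $p,q$-growth conditions. \emph{J. Differential Equations} 90 (1991), 1--30.

\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. \emph{J. Funct. Anal.} 152 (1998), 176--201.

\bibitem{Schaffner} M.~Sch\"affner. Higher integrability for variational integrals with non-standard growth. \emph{Calc. Var. Partial Differential Equations} 60 (2021), Paper No.~77.
\end{thebibliography}
\end{document}
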